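# Exact asymptotics of the energy exchange in the Jeans–Landau–Teller problem

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We determine the leading behavior, at large frequency, of the energy exchanged between vibration and translation in the collinear collision of a harmonic diatomic molecule with exponential repulsion. No additional small parameter is introduced, and the estimates are uniform down to zero vibrational energy. The Jeans–Landau–Teller approximation has the correct exponent and power of the frequency, but a wrong constant. Its amplitude must be multiplied by an explicit entire function of the mass ratio, which lies strictly between zero and one for homonuclear molecules and changes sign at a larger mass ratio. For the periodically forced model of Benettin, Carati and Gallavotti, the approximation is proved to hold as soon as the coupling is small, however large the frequency.*

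## 1. Introduction.

When a diatomic molecule collides with an atom, very little energy passes between the translation and the fast vibration. The size of this exchange determines how long a gas takes to reach equipartition. In suitable units the standard collinear model is

$$H=\frac{p^2}{2}+\frac12\,(p_y^2+\omega^2y^2)+e^{-x}\,U(y)\ ,\qquad U(0)=1\ . \tag{1.1}$$

The Landau–Teller model has an exponential repulsion between the atom $A$ and the nearer atom $B$ of the molecule $BC$. It corresponds to

$$U(y)=e^{\kappa y}\ ,\qquad \kappa>0\ ,\qquad \kappa^2=\mu=\frac{m_A\,m_C}{m_B\,(m_A+m_B+m_C)}\ . \tag{1.2}$$

For a homonuclear molecule $0<\mu\le1$, and $\mu=1$ describes the collision with a wall.

Let $\eta$ and $J$ be the incoming translational and vibrational energies, and $\varphi^o$ the incoming phase. The approximation of Jeans [J] and of Landau and Teller [LT], or JLT approximation, treats the oscillator as driven by the force computed along the uncoupled motion of $x$. This motion has singularities at the times $\pm i\tau$, where $\tau=\pi/\sqrt{2\eta}$. For (1.2) and large $\omega$ the outcome is

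$$\Delta E_{\rm JLT}\simeq 2\sqrt{JD}\,\sin\varphi^o+D\ ,\qquad D=8\pi^2\mu\,\omega^2e^{-2\omega\tau}\ . \tag{1.3}$$

Benettin, Carati and Gallavotti [BCG] studied the approximation rigorously for a forced model, whose main example is obtained by replacing $U$ with $1+\varepsilon g(\varphi)$. They bounded the term of order $\varepsilon^h$ in the $\nu$-th Fourier coefficient of $\Delta E$ by $AB^{h-1}\delta^{1-4h}e^{-|\nu|\omega\tau(1-\delta)}$, for any $0<\delta\le1$. This proves that the JLT term dominates when $\varepsilon\omega^4\ll1$, and they sketch an improvement to $\varepsilon\omega^3\ll1$. In (1.1), however, the coupling is of order $\omega^{-1}$ and depends on the square root of the action. They leave both difficulties open. Later results on slow–fast systems, by Neishtadt [N] and Su [Su], are more general, and give upper bounds with any exponent smaller than $\tau$. To our knowledge, no asymptotic formula or lower bound has been proved for (1.1).

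Here we obtain such a formula. For the model (1.2), at fixed $\eta$ and uniformly for bounded $J\ge0$, it reads

$$\Delta E=2\sqrt{JD}\,\big[\Theta(\mu)\sin\varphi^o+O(\omega^{-1})\big]+D\,\big[\Theta(\mu)^2+O(\omega^{-1})\big]\ . \tag{1.4}$$

The function $\Theta$ is entire, is given by an explicit convergent series, and satisfies $0<\Theta(\mu)\le1-\mu/2$ for $0<\mu\le1$. So *the JLT approximation is not asymptotically exact in the model for which it was devised*. For a non-vibrating homonuclear molecule hitting a wall, it is asymptotically too large by a factor of at least four. Moreover $\Theta$ changes sign, and as a consequence there are mass ratios for which the higher orders cancel the JLT term exactly.

In the forced model the conclusion is the opposite. There the relative error of the JLT approximation is $O(\varepsilon)$, uniformly in $\omega$.

*Remark:* A mass-dependent discrepancy was observed numerically by Kelley and Wolfsberg [KW], who fitted it by a factor $e^{-1.685\mu}$ in the energy. Approximate corrections were then developed in the chemical literature; see [AM] and the review [NT]. The exact limiting factor found here is $\Theta^2=1-\frac23(1+2\log2)\mu+O(\mu^2)$, where the coefficient of $-\mu$ is about $1.59$.

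Our method is related to the theory of separatrix splitting. For rapidly forced pendula, the first order is known to be correct at small amplitude [DS], and to be replaced by a Stokes constant at finite amplitude [Ge, BFGS]. See [BFM] for a scattering problem with a Morse potential, and [Gu] for a recent quasi-periodic result. From that theory we take three ideas: the inner equation [La, Ge], the transport equation for the difference of two invariant manifolds [Sa], and the evaluation of a Stokes constant by Borel transform [GS, Gu]. The picture of the energy exchange as a splitting is in [BCG, §4.3].

Two further devices are used. First, the momentum $p$ serves as the independent variable, which makes the problem regular up to the limit $\omega\tau=\infty$. Second, we avoid the singularity of action–angle variables by working on a complex circle around zero action, and then apply the maximum principle.

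The results are stated in Section 2 and proved in Section 3. Section 4 contains some extensions, and the Appendix studies the function $\Theta$.

## 2. Statement of results.

In action–angle variables both models have the form

$$H=\frac{p^2}{2}+\omega I+e^{-x}\,U\ . \tag{2.1}$$

For the *molecule*, $U=U(y)$ with $y=\sqrt{2I/\omega}\cos\varphi$, where $U$ is real analytic near $y=0$ and $U(0)=1$. For the *forced model*, $U=1+\varepsilon g(\varphi)$, where $g=\sum_{\nu\ne0} g_\nu e^{i\nu\varphi}$ is real, and is analytic with $|g|\le1$ for $|{\rm Im}\,\varphi|<\rho$.

We write $E=\omega I$ for the vibrational energy, and $\bar U$ for the average of $U$ over $\varphi$ at $E=J$. Define $v$, $T$ and the averaged motion $\hat x$ by

$$v=\sqrt{2\eta}\ ,\qquad T=\omega\tau=\frac{\pi\omega}{v}\ ,\qquad \bar U\,e^{-\hat x(t)}=\frac{\eta}{\cosh^2(vt/2)}\ . \tag{2.2}$$

Since the force decays exponentially, exactly one motion satisfies

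$$x(t)-\hat x(t)\to0\ ,\qquad \sqrt E\,e^{i(\varphi-\omega t)}\to\sqrt J\,e^{i\varphi^o}\qquad\text{for } t\to-\infty\ . \tag{2.3}$$

In the forced model the value of $J>0$ is irrelevant. The energy exchange is

$$\Delta E=E(+\infty)-J=\sum_{\nu\in\mathbb Z}E_\nu\,e^{i\nu\varphi^o}\ . \tag{2.4}$$

To define $\Theta$, consider the equation

$$\Psi(k)=\int_0^1\Psi\big((1-s)k\big)\,\Psi(sk)\Big[1-\mu\,\frac{2(1-s)s^2k^2}{1-s^2k^2}\Big]{\rm d}s\ . \tag{2.5}$$

It has a unique solution of the form $\Psi=1+\sum_{n\ge1}c_nk^{2n}$, given by the recursion (A.1) below. The series converges absolutely for $|k|\le1$, and we set $\Theta(\mu)=\Psi(1)$.

**Proposition 1.** *Consider the molecule. There are positive constants $j_0,T_0,A$ and an analytic function $\chi$ on $[0,j_0]$, depending only on $U$, such that the following holds uniformly for $T\ge T_0$ and $j=J/\omega^2\in[0,j_0]$.*

*i) For $\nu\neq0$,*

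$$|E_\nu|\le\eta\,\big(A\sqrt j\;T^2e^{-T}\big)^{|\nu|}\ . \tag{2.6}$$

*ii) The first harmonic and the average satisfy*

$$E_1=\omega\sqrt J\,e^{-T}\Big[\chi(j)+O\Big(\frac1T\Big)\Big]\ , \tag{2.7}$$

$$E_0=\omega^2e^{-2T}\Big[|\chi(j)|^2\Big(1-\frac{TJ}{\eta}\Big)+O\Big(\frac1T+\frac J\eta\Big)\Big]\ . \tag{2.8}$$

*iii) For $U=e^{\kappa y}$ one has $\chi(0)=-2\sqrt2\,\pi i\,\kappa\,\Theta(\kappa^2)$. The function $\Theta$ is entire, $\Theta(0)=1$, $\Theta'(0)=-\frac13(1+2\log2)$, and*

$$1-\frac{1+2\log2}{3}\,\mu\le\Theta(\mu)\le1-\frac\mu2\quad\text{for }0\le\mu\le1\ ,\qquad\Theta(4)<0\ . \tag{2.9}$$

*iv) For every sufficiently large $T$ there is a mass ratio $\mu\in(1,4)$ such that, in the model (1.2), the collision with $J=0$ has exactly $\Delta E=0$.*

Formula (1.4) follows at once. Indeed, at fixed $\eta$, the higher harmonics and the $J$-dependent terms of (2.8) are $O(J\omega^3e^{-2T})$, and are absorbed in the first error term of (1.4). By iii), $\Theta(\mu)\neq0$ outside a discrete set of mass ratios.

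For the forced model write $E_\nu=\sum_{h\ge1}\varepsilon^hE_{h,\nu}$. The first order is the integral of $\dot E=-\varepsilon\omega g'(\varphi)e^{-x}$ along the uncoupled motion, namely

$$\Delta E_{\rm JLT}=-2\pi i\,\varepsilon\,\omega^2\sum_{\nu\ne0}\frac{\nu^2g_\nu}{\sinh\nu T}\,e^{i\nu\varphi^o}\ . \tag{2.10}$$

**Proposition 2.** *Consider the forced model. There are $A,B,T_0$, depending only on $\rho$, such that for $T\ge T_0$ and $|\varepsilon|\le1/(2B)$:*

*i) $|E_{h,\nu}|\le\eta\,B^h(AT^2e^{-T})^{|\nu|}$ for $\nu\ne0$, and $|E_{h,0}|\le\eta\,AB^h\,T^5e^{-2T}$.*

*ii) $|\Delta E-\Delta E_{\rm JLT}|\le A\,\varepsilon^2\omega^2e^{-T}$.*

*iii) $E_0=-16\pi^2\varepsilon^2\omega^4\,(T/\eta)\,e^{-2T}\,\big[\,|g_1|^2+O(|\varepsilon|+1/T)\big]$.*

The powers of $\omega$ in i) do not accumulate with the order $h$. If $g_1\ne0$, item ii) replaces the condition $\varepsilon\omega^4\ll1$ by $\varepsilon\ll1$.

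## 3. Proof of the Propositions.

*3.1. The basic lemma, and proof of Proposition 2.*

For $\lambda>0$ the substitution $(t,x,p,E,\omega)\to(t/\lambda,\ x-2\log\lambda,\ \lambda p,\ \lambda^2E,\ \lambda\omega)$ maps motions to motions. It preserves $y$, $\varphi$, $T$, and multiplies all energies by $\lambda^2$. Both propositions are invariant under it. We therefore *fix $\omega$ at a large value and let $\eta\to0$*, so that $v$ is proportional to $1/T$.

Write $U=e^{G(E,\varphi)}$ and $r=\sqrt J$. Let $\partial_*=\partial_J-\partial_\eta$ be the derivative at constant total energy.

**Lemma 1.** *Let $G$ be a holomorphic function of $(\sqrt E,\varphi)$ for $\frac13<|\sqrt E|<3$ and $|{\rm Im}\,\varphi|<\rho$. Suppose that $|G|_\infty=\sup|G|$ and $1/\omega$ are below a threshold depending only on $\rho$. Then there are functions $E_\nu(r,\eta)$ and $\chi_\pm(r)$, holomorphic for $r$ in an annulus around $|r|=1$ and small $\eta$ in a sector around the positive axis, such that*

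$$|E_\nu|\le|\eta|\;\big|Ce^{-T}/\eta\big|^{|\nu|}\qquad(\nu\ne0)\ , \tag{3.1}$$

$$E_{\pm1}=e^{-T}\big[\chi_\pm(r)+O(1/T)\big]\ , \tag{3.2}$$

$$E_0=\partial_*(E_1E_{-1})+O(T^6e^{-3T})\ . \tag{3.3}$$

*For real $G$ and $r,\eta>0$, the $E_\nu$ are the coefficients in (2.4). They depend holomorphically on any parameter on which $G$ does. Domains and constants depend only on $\rho$ and $\omega$.*

The lemma is proved in Sections 3.2–3.4. There $c$ denotes constants depending only on $\rho$, while $C$ and $O(\cdot)$ may also depend on $\omega$. For complex quantities, $O(\cdot)$ refers to moduli. Strips, annuli and sectors are reduced finitely many times, without mention, to apply Cauchy's inequalities. The average over $\varphi$ is $\langle\cdot\rangle$, and $\partial_\varphi^{-1}$ is the primitive with zero average.

To deduce Proposition 2, apply the lemma to $G=\log(1+\varepsilon g)$ with complex $|\varepsilon|\le1/B$. Nothing depends on $J$. Write $E_1E_{-1}=\varepsilon^2e^{-2T}P$. Then $P$ is bounded, so $\partial_\eta P=O(1/\eta)$. Since

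$$\partial_\eta e^{-2T}=(T/\eta)\,e^{-2T}\ , \tag{3.4}$$

(3.3) gives $E_0=O(T^3e^{-2T})$. Cauchy's inequalities in $\varepsilon$ now give i), and summing over $h\ge2$ and $\nu$ gives ii).

By i) and (2.10), $P=16\pi^2\omega^4|g_1|^2+O(|\varepsilon|+e^{-2T})$. The remainder in (3.3) vanishes to second order at $\varepsilon=0$, so it gains a factor $\varepsilon^2$ by Schwarz's lemma. This proves iii).

*3.2. The incoming and outgoing manifolds.*

One has $\dot p=W$, where $W=e^{-x}U=J+\eta-p^2/2-E$ is positive. Taking $p$ as time,

$$\frac{{\rm d}\varphi}{{\rm d}p}=\omega K_E\ ,\qquad\frac{{\rm d}E}{{\rm d}p}=-\omega K_\varphi\ ,\qquad K=x=G(E,\varphi)-\log W\ . \tag{3.5}$$

A graph $E=\mathcal E(p,\varphi)$ is invariant if $\partial_p\mathcal E+\omega\,\partial_\varphi[K(\mathcal E,\varphi,p)]=0$. Set $w=\eta-p^2/2$ and $\mathcal E=J+wX$. On the graph $K=-\log w-F$, and the invariance equation becomes

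$$\partial_p(wX)=\omega\,\partial_\varphi F\ ,\qquad F=\log(1-X)-G(J+wX,\varphi)\ . \tag{3.6}$$

We solve it for $(p,\eta)$ in the product of the convex domains

$$\Pi=\{{\rm Re}\,p<0,\ |p+1|^2<\tfrac54\}\ ,\qquad\Sigma=\{0<|\eta|<\tfrac1{32},\ |\arg\eta|<\tfrac\pi8\}\ .$$

Note that $-v\in\Pi$, and that the boundary of $\Pi$ contains the segment $\Gamma=\{p=is:\ |s|\le\frac12\}$.

Let $\mathcal H$ be the Banach algebra of holomorphic functions on $\Pi\times\Sigma$ with norm $\sum_{k+l\le2}\sup|\partial_p^k\partial_\eta^l\,\cdot\,|/(k!\,l!)$. Its elements and their first derivatives extend continuously to the closure of $\Pi\times\Sigma$.

**Lemma 2.** *For large $\omega$ and each integer $n\ne0$ there is a linear operator $\mathcal K_n$ on $\mathcal H$, with norm bounded by an absolute constant, such that $X=\mathcal K_nN$ solves $\partial_p(wX)+in\omega X=in\omega N$.*

*Proof.* Let $\lambda=-1+i\,{\rm sgn}\,n$. We first show that the field $\dot p=\lambda w$ points strictly into $\Pi$. On $\Gamma$ this holds because $|\arg w|<\pi/8$. On the circular part of the boundary,

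$$-(\bar p+1)p^2=\tfrac14+\tfrac94|{\rm Re}\,p|-\tfrac i4\,{\rm Im}\,p\ ,\qquad|{\rm Im}\,p|\le\tfrac12+2|{\rm Re}\,p|\ ,$$

so that ${\rm Re}\,[\lambda(\bar p+1)w]\le-\frac1{16}+\sqrt{5/2}\,|\eta|<0$.

Hence the flow $\Phi_t$ preserves $\Pi$ for $t\ge0$. By Gronwall's inequality its derivatives in $(p,\eta)$, up to order three, are bounded by $ce^{ct}$. Define

$$(\mathcal K_nN)(p)=-in\omega\lambda\int_0^\infty e^{in\omega\lambda t}\;\partial_p\Phi_t(p)\,N(\Phi_t(p))\,{\rm d}t\ .$$

The norm bound follows from $|e^{in\omega\lambda t}|=e^{-|n|\omega t}$. The equation follows from $w\,\partial_p\Phi_t=w\circ\Phi_t$ and one integration by parts. ∎

Now consider the Banach algebra of series $X=\sum X_ne^{in\varphi}$ with norm $\|X\|=\sum e^{\rho|n|/2}\|X_n\|_{\mathcal H}$. Equation (3.6) holds if

$$X_0=0\ ,\qquad X_n=\mathcal K_n\big[X+\log(1-X)-G(J+wX,\varphi)\big]_n\quad(n\neq0)\ .$$

Expand the bracket in powers of $X$. At $X=0$ it has norm at most $c|G|_\infty$, and its derivative is bounded by $c(|G|_\infty+\|X\|)$. The contraction principle gives a solution $X^-$ with $\|X^-\|\le c|G|_\infty$. It is holomorphic in $r$ and in the parameters, and real for real data.

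Applying this to $G(E,-\varphi)$, and then reversing the signs of $p$ and $\varphi$, gives a solution $X^+$ on $-\Pi$. Put $\mathcal E^\pm=J+wX^\pm$. For real data $\dot p=w(1-X^\pm)$ on these graphs. So the motions on them have $p\to\pm v$ and $E\to J$ as $t\to\pm\infty$.

We next find a conserved phase on the incoming graph. From now on $F$ and $K_E$ are evaluated on that graph. Define

$$m=\partial_*\mathcal E^-\ ,\qquad\theta=\varphi+\partial_\varphi^{-1}\partial_*(wX^-)\ ,\qquad\xi(p)=\omega\int_0^p\Big(\frac1w-\partial_*\langle F\rangle\Big){\rm d}p\ . \tag{3.7}$$

The map $\varphi\mapsto\theta$ is $c|G|_\infty$-close to the identity, and $\partial_\varphi\theta=m$. Since $K$ depends on $J$ and $\eta$ only through their sum, $K_E\,m=1/w-\partial_*F$. Then (3.6) gives $\partial_p(\theta-\xi)=-\omega K_E\,m$. With $L=\partial_p+\omega K_E\,\partial_\varphi$ it follows that

$$L(\theta-\xi)=0\ ,\qquad\partial_pm+\omega\,\partial_\varphi(K_E\,m)=0\ . \tag{3.8}$$

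To compare $\theta-\xi$ with $\varphi^o$, let $t_0(p)=\int_0^p{\rm d}p/w$, so that $w=\eta/\cosh^2(vt_0/2)$. On the graph $e^{-x}=we^F$. Hence (2.3) gives $v(t-t_0)-F-\log\bar U\to0$ as $t\to-\infty$.

At $p=-v$, equation (3.6) reads $vX^-=\omega\,\partial_\varphi F$. At that point, therefore,

$$\varphi-\theta=\partial_\varphi^{-1}X^-=\frac\omega v\,(F-\langle F\rangle)\ ,\qquad\bar U=\langle(1-X^-)e^{-F}\rangle=\langle e^{-F}\rangle\ .$$

Letting $t\to-\infty$ in the constant $\theta-\xi$, we obtain

$$\theta-\xi=\varphi^o+\vartheta\ ,\qquad\vartheta=\frac\omega v\log\big\langle e^{\langle F\rangle-F}\big\rangle\Big|_{p=-v}+\omega\int_0^{-v}\partial_*\langle F\rangle\,{\rm d}p\ . \tag{3.9}$$

In particular, all the motions (2.3) lie on the incoming graph. The formula for $\vartheta$ makes sense for complex data too. Since $F-\langle F\rangle=O(v)$ at $p=-v$, the logarithm is $O(v^2)$, and $\vartheta=O(v)$.

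*3.3. The distance between the manifolds.*

Both graphs are defined over $\Gamma$. Put $\delta=\mathcal E^--\mathcal E^+$, and regard $f=\delta/m$ as a function of $(p,\theta)$. It has zero average in $\theta$, because $f\,{\rm d}\theta=\delta\,{\rm d}\varphi$. By Taylor's formula,

$$K(\mathcal E^-)-K(\mathcal E^+)=K_E\,\delta-Q\,\delta^2/w^2\ ,$$

where $2Q$ is a mean value of $w^2K_{EE}=(1-X)^{-2}+w^2G_{EE}$. Subtract the two invariance equations and use (3.8). Taking $\xi$ as the variable along $\Gamma$, one gets

$$\partial_\xi f+\partial_\theta f=\partial_\theta R\ ,\qquad R=\frac{\omega}{w\,\xi'}\;Q\,m^2\,\frac{f^2}{w}\ . \tag{3.10}$$

In a strip $|{\rm Im}\,\theta|<2\sigma$, with $\sigma$ depending only on $\rho$, one has $|Qm^2|\le c$, while $f/w$ and $w\xi'/\omega-1$ are bounded by $c|G|_\infty$. The $\eta$-derivatives of $f$ and $Qm^2$ are also bounded, by the definition of $\mathcal H$.

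Going up along $\Gamma$ one has $|{\rm d}\xi|\le2\,{\rm d}\,{\rm Im}\,\xi$, since $|\arg w|<\pi/8$. Set

$$\xi_\pm=\xi(\pm i/2)\ ,\qquad\ell=\min_\pm|{\rm Im}(\xi-\xi_\pm)|\ ,\qquad b(s)=\omega\int_{|s|}^\infty\frac{{\rm d}s'}{\eta+s'^2/2}\ .$$

Then $b(0)=T$, and

$$\xi(is)=i\,(T-b)\,{\rm sgn}\,s-\omega\int_0^{is}\partial_*\langle F\rangle\,{\rm d}p\ ,\qquad\ell={\rm Re}\,b+O(1)\ . \tag{3.11}$$

Moreover ${\rm Re}\,b\ge C^{-1}|w|^{-1/2}$. So every fixed negative power of $w$ is $O(e^{\ell/4})$.

We claim that

$$|f|\le Ce^{-\ell}\qquad\text{for }p\in\Gamma\ ,\quad|{\rm Im}\,\theta|\le\sigma\ . \tag{3.12}$$

By (3.10) the Fourier coefficients in $\theta$ satisfy, for $\pm n>0$,

$$f_n(\xi)=e^{in(\xi_\pm-\xi)}f_n(\xi_\pm)+in\int_{\xi_\pm}^{\xi}e^{in(\zeta-\xi)}R_n(\zeta)\,{\rm d}\zeta\ . \tag{3.13}$$

The kernel has modulus $e^{-|n|\,|{\rm Im}(\zeta-\xi)|}$. Hence, for $0\le\alpha<|n|$,

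$$\sup_\Gamma e^{\alpha\ell}|f_n|\le\sup_\Gamma|f_n|+\frac{2|n|}{|n|-\alpha}\,\sup_\Gamma e^{\alpha\ell}|R_n|\ . \tag{3.14}$$

Let $\|f\|_\alpha=\sum_ne^{\sigma|n|}\sup_\Gamma e^{\alpha\ell}|f_n|$. This is finite for each $\eta\ne0$, and the indices $\alpha$ add under multiplication. We proceed in three steps.

a) From (3.14), $\|f\|_{3/4}\le\|f\|_0+c|G|_\infty\|f\|_{3/4}$. Thus $\|f\|_{3/4}\le C$.

b) Since $R$ is quadratic in $f$ and $1/w=O(e^{\ell/4})$, it follows that $\|R\|_{5/4}\le C$.

c) Take $\alpha=1$. For $|n|\ge2$ use (3.14). For $|n|=1$ use (3.13) and $\int_\Gamma e^{\ell}|R_n|\,|{\rm d}\xi|\le C\int_\Gamma e^{-\ell/4}|{\rm d}\xi|\le C$. Hence $\|f\|_1\le C$, which proves (3.12).

We now extract the leading term. For $0\le s\le\frac12$ let $Y(s,\eta)=e^{T+i\xi}f_1$, evaluated at $p=is$. By (3.10),

$$\partial_sY=-\omega\,e^{T+i\xi}\,(Qm^2f^2)_1\,/\,w^2\ .$$

By (3.11), $e^{T+i\xi}=O(e^\ell)$ and $\partial_\eta(T+i\xi)=O(s^{-3})$. Together with (3.12) this gives $\partial_sY=O(w)$ and $\partial_\eta\partial_sY=O(s^{-4})$. Integrating the latter from $s=\frac12$ gives $\partial_\eta Y=O(s^{-3})$. Consequently, if $|\eta'|\le|\eta|$,

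$$|Y(0,\eta)-Y(0,\eta')|\le C\big[s\,(s^2+|\eta|)+|\eta|\,s^{-3}\big]\ .$$

The choice $s^3=|v|/8$ makes the right side $O(v)$. So $Y(0,\eta)$ converges as $\eta\to0$, uniformly in $r$. The same argument applies to $f_{-1}$ on the lower half of $\Gamma$, and

$$f_{\pm1}\big|_{p=0}=e^{-T}\big[\chi_\pm(r)+O(v)\big]\ . \tag{3.15}$$

*3.4. The energy exchange, and proof of Lemma 1.*

Restrict $\eta$ to small values with $|\arg\eta|<\pi/16$. Define $u$ by

$$\mathcal E^+(p,\varphi;J+u,\eta-u)=\mathcal E^-(p,\varphi;J,\eta)\ . \tag{3.16}$$

For $|u|\le|\eta|/10$ the left side is defined, and its $u$-derivative $m^+=\partial_*\mathcal E^+$ is close to $1$. So (3.16) has a unique solution, with $|u|\le2|\delta|$, wherever $|\delta|\le|\eta|/20$. By (3.12) this holds on the segment $\Gamma'\subset\Gamma$ where $e^\ell\ge C/|\eta|$, with a suitable $C$. This segment contains $p=0$.

Apply $L$ to (3.16). With $u$ frozen, both sides solve $\partial_p\mathcal E+\omega K_E\,\partial_\varphi\mathcal E=-\omega K_\varphi$ with the same function $K$, and they have the same value at the point considered. What remains is $m^+Lu=0$. Hence the Fourier coefficients of $u$ in $\theta$ satisfy

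$$u_\nu(p)=u_\nu(0)\,e^{-i\nu\xi(p)}\ .$$

Set $E_\nu=u_\nu(0)\,e^{i\nu\vartheta}$. For real data, the motion through the point $(0,\varphi)$ of the incoming graph continues on the outgoing graph with parameters $(J+u,\eta-u)$. So $\Delta E=u$, and by (3.9) the $E_\nu$ are the coefficients in (2.4).

At the two ends of $\Gamma'$ one has $|u|\le|\eta|$, and $\pm{\rm Im}\,\xi={\rm Re}\,T+\log|\eta|+O(1)$ by (3.11). This proves (3.1).

Now put $p=0$, where $\delta=O(e^{-T})$. On a disc of radius $|T|^{-3}$ in $\eta$, the quantity $T$ varies by $O(1)$. By Cauchy's inequalities, each derivative $\partial_*$ of an exponentially small quantity therefore costs a factor $T^3$. Evaluate $m^+$ at $(J,\eta)$, so that $m-m^+=\partial_*\delta$. Taylor's formula in (3.16) gives

$$\delta=m^+u+\tfrac12(\partial_*m^+)\,u^2+O(u^3/\eta)\ .$$

A first consequence is $u=f+O(T^3e^{-2T})$. With (3.15) and $\vartheta=O(v)$, this proves (3.2). Substituting it back,

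$$m\,u=\delta+\frac{\delta\,\partial_*\delta}{m}-\frac{\delta^2\,\partial_*m}{2m^2}+O(T^6e^{-3T})=\delta+\partial_*\frac{\delta^2}{2m}+O(T^6e^{-3T})\ .$$

Average over $\varphi$, using ${\rm d}\theta=m\,{\rm d}\varphi$. The left side gives $E_0$, and $\langle\delta\rangle=0$. The quantity $\langle\delta^2/m\rangle$ is the $\theta$-average of $f^2$, which by (3.1) equals $2E_1E_{-1}+O(T^3e^{-3T})$. One more Cauchy inequality yields (3.3). ∎

*3.5. Small amplitudes, and proof of items i) and ii) of Proposition 1.*

For the molecule $G=\log U(\sqrt{2E}\cos\varphi/\omega)$. So Lemma 1 applies, with $\rho=1$, once $\omega$ is large enough. Constants may now depend on $U$. It remains to pass from $|r|=1$ to $|r|\le1$.

Let $z=\sqrt E\,e^{i\varphi}$ and $\tilde z=\sqrt E\,e^{-i\varphi}$, so that $y=(z+\tilde z)/(\sqrt2\,\omega)$ and

$$\ddot x=e^{-x}U(y)\ ,\qquad\dot z=i\omega z+\frac{i}{\sqrt2}\,e^{-x}U'(y)\ ,\qquad\dot{\tilde z}=-i\omega\tilde z-\frac{i}{\sqrt2}\,e^{-x}U'(y)\ . \tag{3.17}$$

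**Lemma 3.** *Let $\omega$ be large, $\eta\in\Sigma$ small, and $|a|,|\tilde a|<2$. Consider the solution of (3.17) such that $x-\hat x\to0$, $ze^{-i\omega t}\to a$ and $\tilde ze^{i\omega t}\to\tilde a$ as $t\to-\infty$, where $J=a\tilde a$. It exists for all real $t$. The corresponding limits $a_+,\tilde a_+$ at $t=+\infty$ exist, are holomorphic in $(a,\tilde a,\eta)$, and differ from $a,\tilde a$ by $O(v)$.*

*Proof.* Near $t=-\infty$ the solution is obtained by successive approximations, and is holomorphic in the data. Put $q=x-\hat x$, so that $\ddot q=\eta\,(e^{-q}U/\bar U-1)/\cosh^2(vt/2)$. Continue the solution as long as $|z|,|\tilde z|\le3$ and $|q|\le(1+|vt|)/4$. In this range

$$|\ddot q|\le c\,|v|^2e^{-|vt|/4}\,(|q|+1/\omega)\ ,\qquad|e^{-x}|\le c\,|v|^2e^{-|vt|/4}\ ,$$

with $c$ independent of $\omega$. Integrate the first inequality twice, using $|v|(t-t')\le(1+|vt|)(1+|vt'|)$. Gronwall's inequality gives $|q|\le c(1+|vt|)/\omega$.

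By the second inequality, $ze^{-i\omega t}$ and $\tilde ze^{i\omega t}$ have total variation $O(v)$. So the solution never leaves the range. The limits are attained locally uniformly in the data, and are therefore holomorphic. ∎

Thus $\Delta E=a_+\tilde a_+-a\tilde a$ is holomorphic in a polydisc. Put $a=re^{i\varphi^o}$ and $\tilde a=re^{-i\varphi^o}$. Its $\nu$-th Fourier coefficient is then $r^{|\nu|}$ times a holomorphic function of $J=r^2$, for $|r|<2$. These coefficients agree with those of Lemma 1 for real data, hence on their whole common domain.

We apply the maximum principle on $|J|\le1$. Applied to $E_\nu/r^{|\nu|}$, it turns (3.1) into (2.6). Applied to the difference of $e^TE_{\pm1}/r$ at two values of $\eta$, it shows that these functions converge on the whole disc, with error $O(1/T)$. This is (2.7), with $j_0=1/(2\omega^2)$. It also extends (3.3) to the disc.

Finally write $E_1E_{-1}=Je^{-2T}P$, so that $P=\omega^2|\chi|^2+O(1/T)$ for real data. By (3.3) and (3.4),

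$$E_0=e^{-2T}\big[P\,(1-TJ/\eta)+J\,\partial_*P\big]+O(T^6e^{-3T})\ .$$

Since $\partial_*P=O(1/\eta)$ for $|J|\le\frac12$, this proves (2.8).

*3.6. The non-vibrating molecule, and proof of items iii) and iv).*

Let $U=e^{\kappa y}$, $\gamma=\kappa/\sqrt2$ and $J=0$. By Lemma 3 and Cauchy's inequalities,

$$\lim_{r\to0}E_1/r=\partial_a(a_+\tilde a_+)\big|_{a=\tilde a=0}=\tilde a_++O\big(v\,(|a_+|+|\tilde a_+|)\big)\ . \tag{3.18}$$

So it suffices to compute the outgoing amplitude of a single motion. With $p$ as time, the equations are

$$\frac{{\rm d}z}{{\rm d}p}=\frac{i\omega z}{w-z\tilde z}+i\gamma\ ,\qquad\frac{{\rm d}\tilde z}{{\rm d}p}=-\frac{i\omega\tilde z}{w-z\tilde z}-i\gamma\ . \tag{3.19}$$

Put $z=wZ$ and $\tilde z=w\tilde Z$. Then (3.19) holds if

$$Z=-\mathcal K_{-1}\Big[\frac\gamma\omega+\frac{wZ^2\tilde Z}{1-wZ\tilde Z}\Big]\ ,\qquad\tilde Z=-\mathcal K_{1}\Big[\frac\gamma\omega+\frac{wZ\tilde Z^2}{1-wZ\tilde Z}\Big]\ .$$

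For large $\omega$ this is a contraction in $\mathcal H^2$, with a solution of norm at most $c\gamma/\omega$. Call $(z^-,\tilde z^-)$ the resulting solution of (3.19). For real data it is the motion with $J=0$. A second solution, defined on $-\Pi$, is $(z^+,\tilde z^+)(p)=(\tilde z^-,z^-)(-p)$. It describes a molecule which leaves without vibrating.

The difference $d=(d_1,d_2)$ of any two solutions of (3.19), whose components are bounded by $\varrho$ with $\varrho^2\le|w|/2$, satisfies

$$d'(p)=\frac{i\omega}{w}\,(d_1,-d_2)+Md\ ,\qquad|M|\le c\,\omega\varrho^2/|w|^2\ . \tag{3.20}$$

We use the maximum norm, and take $d=(z^--z^+,\ \tilde z^--\tilde z^+)$. Note that $d_1(0)=-d_2(0)$.

a) *Passage to $\eta=0$.* Let $\eta>0$. On $\Gamma$ one has $|M|\le c\gamma^2/\omega\le\frac12$. For $0\le s\le\frac12$ the vector $V(s)=e^{b(s)}d(is)$ satisfies

$$V_1'=-\frac{2\omega}{w}\,V_1+i(MV)_1\ ,\qquad V_2'=i(MV)_2\ ,\qquad V_1(0)=-V_2(0)\ .$$

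Integrate the first equation from $0$ and the second from $\frac12$. Since $w>0$, one gets $\sup|V|\le|V_2(\frac12)|+\frac12\sup|V|$. So $V$ is bounded uniformly in $\eta$, and $V_2(s)-V_2(0)=O(s)$. At fixed $s>0$, $V_2(s)$ converges as $\eta\to0$, and $b(s)\to2\omega/s$. Hence the two limits below exist and are equal:

$$\lim_{\eta\to0}e^Td_2(0)=\lim_{s\to0}e^{2\omega/s}\,d_2(is)\big|_{\eta=0}=:\Lambda\ . \tag{3.21}$$

b) *From $d(0)$ to the outgoing amplitude.* Follow the real motion $z^-$ from $p=0$ to the point $p_1>0$ where $w=e^{-3T/2}$. As long as $|d|\le2|d(0)|=O(e^{-T})$, both $M$ and $1/W-1/w$ are $O(1+e^{-2T}/w^2)$. The integral of this quantity over $[0,p_1]$ is $O(v+e^{-T/2}/v)=O(v)$.

By Gronwall's inequality the assumed bound persists up to $p_1$, where $e^{-i\omega t_0}d_1=d_1(0)+O(ve^{-T})$. At that point $z^+=O(e^{-3T/2})$, and $t-t_0=\int_{-v}^{p_1}(1/W-1/w)\,{\rm d}p=O(v)$.

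Afterwards $ze^{-i\omega t}$ varies by at most $\gamma(v-p_1)=O(e^{-3T/2}/v)$, because its time derivative has modulus $\gamma\dot p$. Thus $a_+=d_1(0)+O(ve^{-T})$, and by conjugation $\tilde a_+=d_2(0)+O(ve^{-T})$. With (3.18) this gives $\omega\chi(0)=\Lambda$.

c) *The solutions at $\eta=0$.* We use the properties of $\Psi$ in Lemma 4 of the Appendix. Consider

$$(p,\,W,\,z,\,\tilde z)(t)=\int_0^{\infty e^{\pm i\pi/4}}\Big(2i\omega,\ \ 2\omega^2k,\ \ -\frac{2\gamma\omega k}{k+1},\ \ \frac{2\gamma\omega k}{k-1}\Big)\,\Psi(k)\,e^{-i\omega kt}\,{\rm d}k\ . \tag{3.22}$$

These functions satisfy $\dot p=W$, $\dot z=i\omega z+i\gamma W$ and $\dot{\tilde z}=-i\omega\tilde z-i\gamma W$. Products correspond to convolutions, so the equation $\dot W=W[-p+i\gamma(z-\tilde z)]$ is equivalent to

$$k^2\Psi(k)=2\int_0^k(k-l)\,\Psi(k-l)\,\Psi(l)\Big[1-\frac{\mu\,l^2}{1-l^2}\Big]{\rm d}l\ .$$

After symmetrizing the first term, this is (2.5). It follows that $W+p^2/2+z\tilde z$ is constant. It vanishes at infinity, so $W=-p^2/2-z\tilde z$.

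For the upper ray, the integral converges for large $t$ in a sector containing $-\pi\le\arg t\le-\pi/2$ in its interior. For the lower ray the same holds with $-\pi/2\le\arg t\le0$. In these sectors $p=2/t+O(t^{-3})$ and $z,\tilde z=O(t^{-2})$. Eliminating $t$, we get two solutions of (3.19) with $\eta=0$, both of size $O(p^2)$.

Compare them with the solutions $(z^\pm,\tilde z^\pm)$ on the real $p$ axis, near $0$. There the first term of (3.20) is a rotation and $M$ is bounded, so a difference which tends to zero at $p=0$ vanishes identically. By analytic continuation, the upper ray represents $(z^-,\tilde z^-)$ and the lower ray represents $(z^+,\tilde z^+)$.

d) *The residue.* Let $t=-2i/s+O(s)$ be the time at which $p=is$ on the first solution. Take the difference of the two integrals for $\tilde z(t)$, and deform the path to $k=1+sk'$. Here $k'$ comes in along $\arg k'=-\pi/4$, follows the unit circle clockwise through $-1$, and leaves along $\arg k'=\pi/4$. By dominated convergence, the difference multiplied by $e^{2\omega/s}$ tends to

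$$2\gamma\omega\,\Psi(1)\int e^{-2\omega k'}\,\frac{{\rm d}k'}{k'}=-4\pi i\,\gamma\omega\,\Theta(\mu)\ .$$

On the same path, the two values of $p(t)$ are seen to differ by $O(e^{-2\omega/s})$. Since ${\rm d}\tilde z^+/{\rm d}p=O(s)$, comparing the solutions at equal $p$ instead of equal $t$ does not change the limit. Thus $\Lambda=-4\pi i\gamma\omega\,\Theta(\mu)$, which is the formula for $\chi(0)$ in iii). The other assertions of iii) are proved in the Appendix.

For iv), use the same $\omega$ for all $\mu\in[1,4]$. The real number $i\,d_2(0)=2\,{\rm Im}\,z^-(0)$ is continuous in $\mu$. By (3.21) and (2.9), for large $T$ it has opposite signs at $\mu=1$ and $\mu=4$. At a value of $\mu$ where it vanishes, $z^-$ and $z^+$ are the same motion, and $\Delta E=0$. This completes the proof of Proposition 1.

## 4. Concluding remarks.

*4.1. Other couplings.*

Take any $U$ with $U'(0)\ne0$, and replace it by $U(\kappa y)$. Lemmas 1 and 3 apply for complex $\kappa$ in any bounded set, so $\chi(0)$ is an entire function of $\kappa$. Its linear term is the JLT value $-2\sqrt2\,\pi i\,U'(0)\,\kappa$. Hence $\chi(0)\neq0$ outside a discrete set of values of $\kappa$.

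If $U$ is even, as for the tidal forces mentioned in [BCG], only even harmonics occur. Lemma 1 then applies with angle $2\varphi$ and frequency $2\omega$, and the argument of Section 3.5 gives $E_2=Je^{-2T}[\chi_2(j)+O(1/T)]$. The value $\chi_2(0)$ is determined by the linearized equation

$$\ddot y+\Big[\omega^2+\frac{\eta\,U''(0)}{\cosh^2(vt/2)}\Big]y=0\ .$$

For this Pöschl–Teller equation, the ratio of reflected to transmitted amplitude has the classical modulus $|\cos(\frac\pi2\sqrt{1+8U''(0)})|/\sinh2T$ [LL, §25]. Thus $|\chi_2(0)|=2|\cos(\frac\pi2\sqrt{1+8U''(0)})|$. The JLT approximation gives only the linear term $4\pi|U''(0)|$.

*4.2. The relaxation rate.*

In the model (1.2), fix $J$ and an inverse temperature $\beta$, and average over collisions with the thermal flux $\beta e^{-\beta\eta}{\rm d}\eta$. As $\omega\to\infty$,

$$\int_0^\infty E_0\,\beta e^{-\beta\eta}\,{\rm d}\eta=\big[\Theta(\mu)^2\,(1-\beta J)+o(1)\big]\int_0^\infty D\,\beta e^{-\beta\eta}\,{\rm d}\eta\ . \tag{4.1}$$

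Indeed, the range $T<T_0$ has $\eta\ge{\rm const}\cdot\omega^2$, and is negligible because $|\Delta E|\le\eta+J$. Elsewhere (2.8) applies. The weight $e^{-2T-\beta\eta}$ concentrates at $\eta$ of order $\omega^{2/3}$, where the error terms tend to zero. By (3.4) and an integration by parts, the mean of $T/\eta$ with this weight is $\beta$.

Thus the mean exchange obeys the linear relaxation law of Landau and Teller, with the rate multiplied by $\Theta(\mu)^2$. A linear dependence of the mean exchange on $J$ was found in second-order perturbation theory by Pollak [P].

*4.3. Limits of the results.*

The exponential dependence on $x$ is used in an essential way, whereas the upper bounds of [BCG, N, Su] cover more general potentials. For $|\nu|\ge2$, Propositions 1 and 2 give only upper bounds, and those of [BCG] remain better when $|\nu|$ is large compared with $h$. Anharmonic molecules and systems of several oscillators are not treated.

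**The Appendix**

We prove here the properties of $\Psi$ and $\Theta$ used above. Let $\Omega=\{k:\ |{\rm Im}\,k|\ge|{\rm Re}\,k|-1\}$. This set is star-shaped and contains the closed unit disc.

**Lemma 4.** *For each $\mu\in\mathbb C$, equation (2.5) has an even solution which is continuous on $\Omega$, holomorphic in its interior, and entire in $\mu$. It satisfies $\Psi=1+O(k^2)$ and $|\Psi(k)|\le e^{C|k|}$.*

*Proof.* For $k\in\Omega$ with ${\rm Re}\,k\ge0$ one has

$$\sqrt2\,|1-sk|\ge1-s\,{\rm Re}\,k+s\,|{\rm Im}\,k|\ge1-s\ ,\qquad|1+sk|\ge\max(1,s|k|)\ .$$

So the fraction in (2.5) is bounded on $\Omega$ by $3\min(s|k|,s^2|k|^2)$.

Iterate (2.5) starting from $\Psi=1$. By induction, the increments are bounded by those of the iteration of

$$N(x)=|\mu|x^2+\int_0^1\Big\{N\big((1-s)x\big)N(sx)\,(1+3|\mu|sx)-3|\mu|sx\Big\}{\rm d}s\ ,$$

started from $N=1$ and evaluated at $x=|k|$. The latter increments have nonnegative coefficients. Their sum is dominated by the formal solution $\sum N_nx^n/n!$, where $N_0=1$, $N_1=0$, $N_2=6|\mu|$, and for $n\ge3$

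$$(n-1)N_n=\sum_{i=2}^{n-2}N_iN_{n-i}+3|\mu|\sum_{i+l=n-1}(l+1)N_iN_l\ .$$

Since $3(l+1)\le5(n-1)$, the series $\sum_{n\ge2}N_nx^n$ is majorized by the solution, analytic and vanishing at $0$, of $\mathcal N=6|\mu|x^2+\mathcal N^2+5|\mu|x(2\mathcal N+\mathcal N^2)$. Hence $N_n\le C^n$. The iteration converges uniformly for bounded $k\in\Omega$ and bounded $\mu$, and the lemma follows. ∎

Write $\Psi=\sum c_nk^{2n}$, $S_n=c_0+\dots+c_n$ and $\alpha_n=1/[(2n-1)(n+1)]$. Evaluating the Beta integrals in (2.5) gives $c_0=1$ and

$$c_n=-\mu\,\alpha_n\,(S_{n-1}+e_n)\ ,\qquad e_n=\sum_{i=1}^{n-1}\binom{2n}{2i}^{-1}c_i\Big[(2i+1)S_{n-1-i}-(n+1)\frac{c_{n-i}}{\mu}\Big]\ . \tag{A.1}$$

Each $c_n$ is a polynomial in $-\mu$ with nonnegative coefficients. Therefore $\sum|c_n(\mu)|$ is at most the value of $\Psi(1)$ at $-|\mu|$. So $\Theta=\sum c_n$ converges absolutely, and locally uniformly in $\mu$. In particular

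$$-\Theta'(0)=\sum_{n\ge1}\alpha_n=\frac13\sum_{n\ge1}\Big(\frac{2}{2n-1}-\frac1{n+1}\Big)=\frac{1+2\log2}{3}<\frac45\ .$$

a) *The case $0<\mu\le1$.* We show by induction that $-\mu\alpha_n\le c_n\le0$. Since $c_1=-\mu/2$, this gives the first part of (2.9).

If the claim holds below $n$, then $\frac15<S_i\le1-\mu/2$ for $1\le i<n$. For $n=2$ one has $|e_2|\le3\mu/8$ and $S_1\ge\frac12$. For $n\ge3$ use $\binom{2n}{2i}\ge n(2n-1)$, together with

$$3\alpha_1=\tfrac32\ ,\qquad(2i+1)\alpha_i\le\tfrac59\quad(i\ge2)\ ,\qquad(n+1)\alpha_i\alpha_{n-i}\le(n+1)\alpha_1\alpha_{n-1}\le\tfrac29\ .$$

These give $|e_n|\le\mu\,(14n+3)/[18n(2n-1)]\le\mu/6$. In both cases $0\le S_{n-1}+e_n\le1$, which is the claim for $n$.

b) *The case $\mu=4$.* The recursion gives

$$c_1=-2\ ,\quad c_2=\frac{10}9\ ,\quad c_3=-\frac{53}{225}\ ,\quad c_4=\frac{568}{14175}\ ,\quad c_5=\frac{377}{127575}\ ,\qquad S_4=-\frac{1196}{14175}\ .$$

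We show by induction that $0\le c_n\le\alpha_n/2$ for $n\ge5$. This is true for $n=5$. Let $n\ge6$, and assume it below $n$. Since $\sum_{i\ge5}\alpha_i<0.106$, one has

$$-0.085<S_i<-0.031\qquad\text{for }4\le i<n\ , \tag{A.2}$$

and $|S_i|\le1$ for all $i<n$.

In $e_n$, the term $i=1$ has modulus at most $\frac2{66}(0.255+0.017)<0.009$. The term $i=n-1$ has modulus at most $\frac{14.5}{66\cdot108}<0.003$.

For the other terms $|c_ic_{n-i}|<0.056$. Also $\sum_{i=2}^4(2i+1)|c_i|<7.6$, and $(2i+1)|c_i|<0.11$ for $i\ge5$. Their total modulus is therefore at most

$$\binom{2n}{4}^{-1}\big[\,7.6+0.11(n-6)+0.014(n+1)(n-3)\,\big]<0.016\ .$$

Hence $|e_n|<0.03$, and $-\frac18<S_{n-1}+e_n<0$. This is the claim for $n$. So (A.2) holds for all $i\ge4$, and $\Theta(4)\le-0.031$.
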